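\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremzero}{Theorem 0}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\UU}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ol}{\overline}
\DeclareMathOperator{\re}{Re}

\title{Infinite order vanishing of Bergman kernels\\ at strictly pseudoconvex boundary points}
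\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993, Bell formulated a boundary unique continuation principle for the $\bar\partial$-operator. It implies that a nonzero Bergman projection of a compactly supported function cannot vanish to infinite order at a boundary point. He proved the principle in the plane and in the presence of analytic hypoellipticity, which left the case of smooth strictly pseudoconvex domains open. We show that it fails in that case, in every dimension $n\ge2$, even for domains arbitrarily $C^\infty$-close to the ball. For every $n\ge2$ we also construct a bounded strictly pseudoconvex domain in $\C^n$ with $C^\infty$ boundary whose Bergman kernel $K(\cdot,q)$, for a fixed interior point $q$, vanishes to infinite order at a boundary point. As in work of Bhat, Ganguly, Nandi and Xiao, we prescribe the function first and recover the domain from a moment problem. The moment data are represented by finitely many atoms at each of infinitely many scales, and each atom is realized exactly by a small deformation of the sphere.
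\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega$ be a bounded domain in $\C^n$, and let $A^2(\Omega)$ be the Hilbert space of its square-integrable holomorphic functions. The Bergman projection $P_\Omega:L^2(\Omega)\to A^2(\Omega)$ is the orthogonal projection. Its integral kernel, the Bergman kernel $K_\Omega$, is characterized by
\[
K_\Omega(\cdot,q)\in A^2(\Omega),\qquad \int_\Omega H\,\Ol{K_\Omega(\cdot,q)}\,dV=H(q)\quad\text{for all }H\in A^2(\Omega),\ q\in\Omega .
\]
By the mean value property, $K_\Omega(\cdot,q)$ is the projection of a radial bump function centered at $q$. Its derivatives with respect to $\bar q$ are likewise projections of functions in $C_c^\infty(\Omega)$.

If $\Omega$ is strictly pseudoconvex with $C^\infty$ boundary, these functions are smooth on $\Ol\Omega$ (Kerzman \cite{Ke72}). Their boundary values govern the boundary behavior of holomorphic maps, as in the work of Fefferman \cite{Fe74} and Bell--Ligocka \cite{BL80}. It is therefore important to know how strongly they can vanish.

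\begin{definition}\label{def1}
A function $h$ on $\Omega$ is \emph{flat} at $p\in\partial\Omega$, or \emph{vanishes to infinite order} there, if $h(Z)=O(\|Z-p\|^M)$ as $Z\to p$, for every $M$. We say that $P_\Omega$ has the \emph{unique continuation property} at $p$ if $P_\Omega\psi\equiv0$ whenever $\psi\in C_c^\infty(\Omega)$ and $P_\Omega\psi$ is flat at $p$.
\end{definition}

The disc already carries nonzero holomorphic functions that are flat at a boundary point, so this property concerns the special functions $P_\Omega\psi$. Bell \cite{Be93} formulated a unique continuation principle for the inhomogeneous Cauchy--Riemann equations at a boundary point. He showed that it implies the property in Definition~\ref{def1}, and he related it to mapping problems. He proved the principle for planar domains and for domains whose $\bar\partial$-Neumann problem is analytic hypoelliptic. By Treves \cite{Tr78} and Tartakoff \cite{Ta80}, the latter include the real-analytic strictly pseudoconvex domains. Thus the following is known.

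\begin{theoremzero}[\cite{Be93}]
Let $\Omega\subseteq\C^n$ be a bounded domain with $C^\infty$ boundary. Suppose that $n=1$, or that $\partial\Omega$ is strictly pseudoconvex and real-analytic. Then $P_\Omega$ has the unique continuation property at every boundary point.
\end{theoremzero}

Bell's work leaves the following question, which to our knowledge has remained open.

\medskip
\noindent{\bf Question 1.} Let $\Omega\subseteq\C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with $C^\infty$ boundary. Does unique continuation hold at every boundary point? In particular, must $K_\Omega(\cdot,q)$ have finite order of vanishing there?
\medskip

Much is known about the existence of zeros of Bergman kernels. Boas \cite{Bo86} found them in smooth strictly pseudoconvex complete Reinhardt domains, and Boas--Fu--Straube \cite{BFS99} found them in convex domains. See the survey \cite{Bo00}, and \cite{Fu26} for recent work. Interior zeros have finite order, so these results do not decide Question~1.

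Our first theorem answers the first part of the question negatively. Throughout the paper, $\B$ is the unit ball of $\C^n$ and $p=(1,0,\dots,0)$.

\begin{theorem}\label{thm1}
Let $n\ge2$, $\ell\ge2$ and $\delta>0$. There is a $C^\infty$ diffeomorphism $\Theta$ of $\C^n$, with $\Theta(p)=p$ and $\|\Theta-\id\|_{C^\ell}<\delta$, such that $\Omega=\Theta(\B)$ has the following properties.
\begin{enumerate}
\item[\rm(1)] $\Omega$ is strongly convex and contains $0$.
\item[\rm(2)] For some integer $k$, the function $\partial_{\Ol W_2}^{\,k}K_\Omega(\cdot,W)\big|_{W=0}$ is flat at $p$ and is not identically zero.
\end{enumerate}
Consequently, the unique continuation property of $P_\Omega$ fails at $p$, and so does Bell's principle.
\end{theorem}

The derivative cannot be omitted here: by Greene--Krantz \cite{GK81}, the kernel of a domain sufficiently $C^\infty$-close to $\B$ is bounded away from zero. Without the closeness requirement, the kernel itself can be flat. This answers the second part of Question~1.

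\begin{theorem}\label{thm2}
For every $n\ge2$ there are a bounded strictly pseudoconvex domain $\Omega\subseteq\C^n$ with $C^\infty$ boundary and a point $q\in\Omega$ such that $p\in\partial\Omega$ and $K_\Omega(\cdot,q)$ is flat at $p$.
\end{theorem}

\begin{remark}
For bounded strictly pseudoconvex domains, we now have the following picture.
\begin{itemize}
\item ($n=1$, smooth boundary) Unique continuation holds.
\item ($n\ge2$, real-analytic boundary) Unique continuation holds.
\item ($n\ge2$, smooth boundary) It can fail, even for $K_\Omega(\cdot,q)$.
\end{itemize}
In our examples the boundary has contact of infinite order with the unit sphere at $p$. The formal geometry of the boundary at $p$ therefore cannot detect the failure. We do not know whether the domain in Theorem~\ref{thm2} can be chosen convex.
\end{remark}

We now describe the method. It shares its use of moments and tails with the construction, by Bhat, Ganguly, Nandi and Xiao \cite{BGNX}, of domains whose Bergman metric is a multiple of the Fubini--Study metric. They fix the kernel in advance and regard the domain as the unknown of a moment problem. They represent the moment data by finitely many atoms and then replace the atoms by pieces of a domain. A free scale parameter makes the errors small enough to be removed exactly, and tails control which monomials occur.

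Our moment problem involves infinitely many scales. Send $p$ to infinity by a Cayley transform, so that $\B$ becomes the Siegel domain $\UU$. We look for a function $f=f_*+\sum_yf_y$ on $\UU$, each term of which represents a differential functional at one interior point, such that:
\begin{enumerate}
\item[(I)] $f$ decays faster than every power at infinity;
\item[(II)] each functional $\langle\cdot,f_y\rangle$ can be cancelled exactly in $\int h\bar f\,dV$ by moving the boundary, and the displacements are summable in every $C^\ell$ norm.
\end{enumerate}
On the new domain, $f$ then represents the single functional $\langle\cdot,f_*\rangle$.

Condition (I) amounts to the vanishing of all polynomial moments of the atoms. The difficulty is (II), since each atom must be much smaller than the function whose decay it improves. Here a second variable is essential. For large $k$, the functions $w^kz^{-k}$ and $w^k(z+y)^{-k}$ have the same leading term as $z\to\infty$, yet the second is $2^k$ times smaller at $z=y$. So the leading term can be cancelled at an exponentially small relative cost. At each scale we also introduce a higher power of $w$, which takes over at the next scale.

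Several other ingredients have classical origins. Passing from one mode to the next is the scheme of Pli\'s's counterexamples to uniqueness for elliptic equations \cite{Pl61}. Our measures with vanishing moments come from the residue identity behind Lagrange interpolation. Since infinitely many moments must be matched for each atom, where \cite{BGNX} uses a Brouwer argument we use an implicit function argument, of a kind familiar from Hele-Shaw flow and quadrature domains \cite{Ri72,Sh92}. The tail used for Theorem~\ref{thm2} is in the spirit of \cite{Wi84,Bo86,BGNX}.

In \S\ref{sec2} we fix notation and prepare three tools. In \S\ref{sec3} we construct the flat function and its domain, and prove Theorem~\ref{thm1}. In \S\ref{sec4} we attach the tail and prove Theorem~\ref{thm2}.

\section{Preliminaries for the construction}\label{sec2}

\subsection{Setup and notation}\label{sec21}

Fix $n\ge2$, and put $d=n-1$ and $N=n+1$. Integrals with no measure indicated are taken with respect to Lebesgue measure. We use the following notation.
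\begin{itemize}
\item $\D_r\subseteq\C$ is the disc of radius $r$ about $0$, and $\D=\D_1$.
\item On the side of the ball, the coordinates are $(u,v)\in\C\times\C^d$. We set
\[
\varrho(v)=1-\|v\|^2,\qquad \varrho_+=\max(\varrho,0),\qquad \E=\{\|v\|^2<\tfrac43(1-|u|^2)\}.
\]
Thus $\B=\{|u|^2<\varrho(v)\}\subseteq\E$. We write $\gamma_k=\int_\B|v_1|^{2k}$.
\item On the side of the Siegel domain, the coordinates are $(z,w)\in\C\times\C^d$, and
\[
\UU=\{\|w\|^2<\re z\},\qquad \V=\{\|w\|^2<\tfrac43\re z\}.
\]
The inner product of $A^2(\UU)$ is $\langle\cdot,\cdot\rangle$.
\end{itemize}

For $y>0$, the Cayley transform
\[
\Psi_y(u,v)=\Big(y\,\frac{1+u}{1-u},\ \frac{\sqrt y\,v}{1-u}\Big)
\]
maps $\B$ onto $\UU$ and $\E$ onto $\V$. It sends $0$ to $(y,0)$ and $p$ to infinity. Its Jacobian is $2y^{N/2}(1-u)^{-N}$, so
\[
T_yh=2y^{N/2}(1-u)^{-N}\,h\circ\Psi_y
\]
defines a unitary map $A^2(\Psi_y(G))\to A^2(G)$ for every domain $G\subseteq\E$. Our atoms are the functions
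\[
e_{k,y}(z,w)=w_1^k\,(z+y)^{-k-N}.
\]
Direct substitution gives, for $b,y>0$,
\begin{equation}\label{eqT}
T_ye_{k,b}=\frac{2y^{(k+N)/2}\,v_1^k}{\big((y+b)+(y-b)u\big)^{k+N}},\qquad
T_ye_{k,y}=2^{1-k-N}y^{-(k+N)/2}\,v_1^k .
\end{equation}
Since $\sqrt x/(x+y)\le1/(2\sqrt y)$ for $x>0$, we also have
\begin{equation}\label{eqe}
|e_{k,y}|\le(3y)^{-k/2}\,|z+y|^{-N}\quad\text{on }\V .
\end{equation}

\subsection{From complex measures to real densities}

A deformation of a domain is described by real data, whereas our moment data are complex. The next lemma passes from one to the other. We write $\Sigma(r)$ for the open $r$-neighborhood of a set $\Sigma$, and $\|\mu\|$ for the total variation of a measure.

\begin{lemma}\label{lemreal}
Let $\Sigma=\{v\in\C^d:|v_j|=R_j,\ 1\le j\le d\}$ with all $R_j\ge0$, and let $0<r\le1$. For every complex measure $\mu$ on $\Sigma$ there is $\nu\in C_c^\infty(\Sigma(r))$ such that
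\[
\int H\nu=\int H\,d\mu\quad\text{for all $H$ holomorphic on }\Sigma(2r),
\]
and $\|\nu\|_{C^\ell}\le C_{\ell,d}\,(1+\sum_jR_j)\,r^{-2d-\ell-1}\|\mu\|$ for all $\ell$. If $\mu(\Sigma)$ is real, then $\nu$ is real-valued.
\end{lemma}

\begin{proof}
Write $\mu=\mu_1+\ii\,\mu_2$ with $\mu_1,\mu_2$ real, and let $a=(R_1,\dots,R_d)$. Join $a$ to $b\in\Sigma$ by the path $\sigma_b:[0,1]\to\Sigma$ along which the arguments grow linearly from $0$ to their values in $[0,2\pi)$. Its length is at most $2\pi\sum_jR_j$. Define a distribution of order one, supported in $\Sigma$, by
\[
S(\varphi)=\int\varphi\,d\mu_1+\ii\,\mu_2(\Sigma)\varphi(a)
+\int\!\!\int_0^1 d\varphi_{\sigma_b(t)}\big(\ii\,\sigma_b'(t)\big)\,dt\,d\mu_2(b).
\]
Here $d\varphi$ is the real differential. The distribution $S$ is real if $\mu_2(\Sigma)=0$. For holomorphic $H$ the inner integral equals $\ii\,(H(b)-H(a))$, so $S(H)=\int H\,d\mu$.

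Let $\nu$ be the convolution of $S$ with a standard radial mollifier of radius $r/2$. By the mean value property, $\int H\nu=S(H)$. The estimates follow by differentiating the mollifier.
\end{proof}

\begin{remark}\label{rmksweep}
Let all $R_j$ be positive, and let $\mu$ have compact support in the open polydisc with distinguished boundary $\Sigma$. The iterated Poisson formula gives a measure on $\Sigma$, of no larger total variation, with the same integrals against functions holomorphic near the closed polydisc. We call this operation \emph{sweeping $\mu$ onto $\Sigma$}.
\end{remark}

\subsection{Planar domains with prescribed moments}

Let $\mathcal G=H^\infty(\D_4)$. Let $\mathcal L$ be the Banach space of sequences $\lambda=(\lambda_j)_{j\ge0}$ with norm $\sup_j3^j|\lambda_j|$, and put $\lambda^\circ=(\pi,0,0,\dots)$. For $g=\sum g_jx^j\in\mathcal G$, set
\[
G(x)=\int_0^xg,\qquad \lambda^g=\Big(\frac{\pi\,\Ol{g_j}}{j+1}\Big)_{j\ge0}.
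\]
Then $\|\lambda^g-\lambda^\circ\|\le\pi\|g-1\|$, and $\int_\D H\bar g=\sum\lambda^g_jH_j$ for $H=\sum H_jx^j\in A^2(\D)$.

\begin{proposition}\label{propplanar}
On a ball about $(1,\lambda^\circ)$ in $\mathcal G\times\mathcal L$ there is a smooth map $(g,\lambda)\mapsto\phi=\phi_{g,\lambda}\in H^\infty(\D_2)$, each of whose derivatives is bounded, with the following properties. The function $\phi$ is injective on $\D_{3/2}$, it satisfies $\D_{1/2}\subseteq\phi(\D)\subseteq\D_2$, and:
\begin{enumerate}
\item[\rm(a)] if $\sum\lambda_jg_j$ is real, then $\int_{\phi(\D)}H\bar g=\sum\lambda_jH_j$ for all $H\in A^2(\phi(\D))$;
\item[\rm(b)] if $\lambda=\lambda^g$, then $\phi=\id$;
\item[\rm(c)] if $\lambda=(\pi/g_0,0,0,\dots)$, then $\phi(\D)=G^{-1}(\D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the Banach algebra of Laurent series $a=\sum a_m\zeta^m$ with norm $\sum|a_m|2^{|m|}$. Put $a^*(\zeta)=\Ol{a(1/\bar\zeta)}$, and let $\Pi$ be the projection onto the negative powers. Let $\mathcal X$ be the real subspace of series $\sum_{m\ge1}a_m\zeta^m$ with $a_1\in\R$. Put $S(x)=\pi^{-1}\sum\lambda_jx^{-j-1}$.

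For $\phi\in\mathcal X$ near $\zeta$, both $\phi$ and $1/\phi$ have norm less than $5/2$. Hence the series $G(\phi)$ and $S(\phi)$ converge in $\mathcal W$, and $G(\phi)$ is invertible when $g$ is near $1$. The map
\[
\mathcal E(\phi,s,g,\lambda)=\Pi\Big[G(\phi)^*-S(\phi)-\frac{\ii\,s}{G(\phi)}\Big],\qquad s\in\R,
\]
is real-analytic near $(\zeta,0,1,\lambda^\circ)$ and vanishes at that point. Its differential there with respect to $(\phi,s)$ is
\[
(a,s)\longmapsto a^*+(a_1-\ii\,s)\,\zeta^{-1}.
\]
This is an isomorphism from $\mathcal X\times\R$ onto $\Pi\mathcal W$. The analytic implicit function theorem gives a locally unique solution $(\phi,s)$ of $\mathcal E=0$, real-analytic in $(g,\lambda)$. On a small ball its derivatives are bounded, and $\phi$ is so close to the identity that the injectivity and the inclusions hold. We may also assume $\re g>0$, so that $G$ is injective.

Let $H$ be holomorphic on $\D_4$. The equation $\mathcal E=0$ says that $\Ol G-S-\ii\,s/G$ extends holomorphically from $\partial\phi(\D)$ to $\phi(\D)$. By the Stokes and residue theorems,
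\[
\int_{\phi(\D)}H\bar g=\frac1{2\ii}\oint_{\partial\phi(\D)}H\,\Ol G\,dx
=\sum_j\lambda_jH_j+\ii\,\pi s\,\frac{H_0}{g_0}.
\]
If $\sum\lambda_jg_j$ is real, the choice $H=g$ shows that $s=0$. Polynomials are dense in the Bergman space of the Jordan domain $\phi(\D)$. The functional $H\mapsto\sum\lambda_jH_j$ is continuous on that space because $\D_{1/2}\subseteq\phi(\D)$. This proves (a).

In case (b), the pair $(\zeta,0)$ solves $\mathcal E=0$. In case (c), so does the pair $(G^{-1}(g_0\zeta/|g_0|),0)$, since then $G(\phi)^*=\Pi S(\phi)=|g_0|/(g_0\zeta)$. Local uniqueness gives both assertions.
\end{proof}

\subsection{A model domain with a tail}

The following proposition is needed only for Theorem~\ref{thm2}. It gives a domain that agrees with the ball near $p$ and has a multiple of $v_1^k$ as a kernel function.

\begin{proposition}\label{proptail}
Let $k\ge200$ be an integer. There exist $\beta>5$, a ball $D\subseteq\C^d$ about $0$ containing the closed polydisc of radius $\beta+3$, and a function $\omega\in C^\infty(\Ol D)$, positive on $D$, such that:
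\begin{enumerate}
\item[\rm(1)] $\mathcal H=\{(u,v):v\in D,\ |u|^2<\omega(v)\}$ is strictly pseudoconvex with $C^\infty$ boundary;
\item[\rm(2)] $\omega=\varrho$ where $\varrho\ge1/100$, and $\varrho\le\omega\le1/50$ on the rest of $D$;
\item[\rm(3)] with $q_0=(\beta,0,\dots,0)$ and a constant $C_0>0$, we have $\int_DH\bar v_1^k\omega=C_0H(q_0)$ for every holomorphic $H\in L^2(D,\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa=k+d+\frac14$. The increasing functions $e^t/(1-e^t)$ and $\kappa e^t/(1+e^t)$ cross at $e^t=(\kappa-1)/(\kappa+1)>0.99$. Follow the first up to this point and the second afterwards, and round the corner from below. This gives a smooth function $h'>0$ on $\R$ with $h''>0$. Normalize $h(-\infty)=0$, and put $\omega_\infty=\exp(-h(\log\|v\|^2))$.

The function $\omega_\infty$ is radially decreasing, and $-\log\omega_\infty$ is strictly plurisubharmonic on $\C^d$. Moreover $\omega_\infty\ge\varrho$, with equality where $\varrho\ge1/100$. For $\|v\|\ge1$ it is a constant multiple of $(1+\|v\|^2)^{-\kappa}$.

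Choose a smooth concave function $\vartheta$ on $[0,4]$ with $\vartheta=1$ on $[0,1]$, $\vartheta''<0$ on $[2,4]$ and $\vartheta(4)=0$. For large $L$, put
\[
D=\{\|v\|<2L\},\qquad \omega_L=\omega_\infty\,\vartheta(\|v\|^2/L^2),\qquad I_L=\int_D|v_1|^{2k}\omega_L .
\]
Since $\kappa>k+d$, the numbers $I_L$ are bounded. The function $-\log\omega_L$ is strictly plurisubharmonic. On the shell $1.6L\le\|v\|\le1.8L$ its Levi form is at least $cL^{-2}$, with $c>0$ independent of $L$.

Let $H_{(l)}$ be the Taylor coefficient of $v_1^l$ in $H$. As $\omega_L$ is radial,
\begin{equation}\label{eqdefect}
I_L\beta^{-k}H(q_0)-\int_DH\bar v_1^k\omega_L=I_L\sum_{l<k}\beta^{l-k}H_{(l)}+I_L\sum_{l>k}\beta^{l-k}H_{(l)} .
\end{equation}
Now $\beta^{l-k}H_{(l)}$ is the mean of $(H/v_1^k)(\beta/v_1)^{l-k}$ over any circle about $0$ in the $v_1$-axis. Use the radius $2$ for $l<k$ and the radius $1.7L$ for $l>k$. The two terms on the right of \eqref{eqdefect} become $\int H v_1^{-k}\,d\mu_-$ and $\int Hv_1^{-k}\,d\mu_+$. Both measures have total mass zero, and
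\[
\|\mu_-\|=O(1/\beta),\qquad\|\mu_+\|=O(\beta/L).
\]
Apply Lemma~\ref{lemreal} with $r=1/10$ to $\mu_-$, and also, in the variable $v/L$, to $\mu_+$. We obtain real densities $\nu_-$ and $\nu_+$, and we set
\[
\omega=\omega_L+|v_1|^{-2k}(\nu_-+\nu_+).
\]
Then (3) holds with $C_0=I_L\beta^{-k}$.

The first correction is $O(1/\beta)$ in $C^2$. It is supported in a fixed compact set outside the closed unit ball, on which $\omega_L=\omega_\infty$. The second is supported in the shell. Its ratio to $\omega_L$ has $C^2$ norm
\[
O(\beta L^{-1-2d-2k+2\kappa})=O(\beta L^{-1/2})
\]
in the variable $v/L$. Choose first $\beta$ and then $L$ large. Then $\omega>0$, property (2) holds, and $-\log\omega$ is strictly plurisubharmonic. This gives (1) at boundary points with $u\ne0$.

Near $\partial D$, the function $\omega$ depends only on $\|v\|^2$ and has negative derivative. Hence $|u|^2-\omega$ is a defining function with positive Levi form at the remaining boundary points as well.
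\end{proof}

\section{Construction of the flat function and proof of Theorem \ref{thm1}}\label{sec3}

The construction has two parameters. The first is a large integer $J$, the index of the first scale. The second is $\eps\in(0,1]$, the position of the one atom that will not be cancelled. For $i\ge J$ put
\[
k_i=i^3,\qquad m_i=k_{i+1}-k_i\le4i^2,\qquad Y_i=e^{i^2}.
\]
At the scale $z\approx Y_i$, the function will be dominated by a multiple of $w_1^{k_i}$. We place $m_i$ nodes there to improve the decay of all powers already present, and one more node to introduce $w_1^{k_{i+1}}$. The relative size of these atoms is at most $3^{-k_i/2}$, up to factors $\exp(O(i^2\log i))$.

Accordingly, at stage $i$ we write
\[
X\lesssim X'\quad\text{if}\quad X\le\exp(Ci^2\log i)\,X'.
\]
The constant $C$ may depend on $n$ and on the order of any derivative involved, but not on $i$, $J$ or $\eps$. Fixed powers of $i$ and $Y_i$ are $\lesssim1$. We increase $J$ finitely many times, always independently of $\eps$.

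We achieve condition (I) in \S\ref{sec31} and condition (II) in \S\ref{sec32}--\ref{sec33}.

\subsection{The atoms and their sum}\label{sec31}

\noindent\textbf{Step 1. Choice of the nodes and coefficients.}
Let
\[
\mathcal C_i=\{Y_i(1+a\,i^{-4}):a=1,\dots,m_i\},\qquad \mathcal N_i=\mathcal C_i\cup\{Y_i\}\subseteq[Y_i,(1+4i^{-2})Y_i].
\]
Put $b_J=\eps$, and $b_j=Y_{j-1}$ for $j>J$. For $j\ge J$ define the entire function
\[
B_j(t)=(t-b_j)\prod_{l\ge j}\ \prod_{y\in\mathcal C_l}\Big(1-\frac ty\Big).
\]
Its zeros are simple, and $\frac12\le B_j'(b_j)\le1$. Let $A_J=(3Y_J)^{k_J/2}$ and $A_{j+1}=A_j(3Y_j)^{m_j/2}$. Our function is
\begin{equation}\label{eqf}
f=\sum_{j\ge J}A_j\sum_{B_j(y)=0}\frac{e_{k_j,y}}{B_j'(y)}=f_*+\sum_{i\ge J}\ \sum_{y\in\mathcal N_i}f_y .
\end{equation}
Here $f_*$ is the term with $y=\eps$, and $f_y$ collects the terms with node $y$. For $y\in\mathcal C_i$ these have $J\le j\le i$. For $y=Y_i$ there is a single term, with $j=i+1$.

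The size of the atoms at stage $i$ is measured by
\[
s_i=A_i(3Y_i)^{-k_i/2}=A_{i+1}(3Y_i)^{-k_{i+1}/2}.
\]
We have $s_J=1$ and, for $i>J$,
\begin{equation}\label{eqs}
s_i/s_{i-1}=(Y_{i-1}/Y_i)^{k_i/2}\le e^{-i^4/2}.
\end{equation}
For $J\le j\le i$, let
\[
s_{j,i}=A_j(3Y_i)^{-k_j/2}\prod_{l=j}^{i-1}(Y_l/Y_i)^{m_l}.
\]
Then $s_{j,j}=s_j$. Since $m_j+\dots+m_i=k_{i+1}-k_j$,
\[
\frac{s_{j,i+1}}{s_{i+1}}=\frac{s_{j,i}}{s_i}\Big(\frac{Y_i}{Y_{i+1}}\Big)^{(k_{i+1}-k_j)/2}.
\]
It follows that
\begin{equation}\label{eqsji}
s_{j,i}/s_i\le(Y_{i-1}/Y_i)^{m_{i-1}/2}=e^{-3i^3+O(i^2)}\le5^{-k_i}\qquad(J\le j<i).
\end{equation}

\medskip
\noindent\textbf{Step 2. Estimates for the coefficients.}

\begin{lemma}\label{lemB}
The following estimates hold.
\begin{enumerate}
\item[\rm(1)] If $y\in\mathcal N_i$ and $B_j(y)=0$, then $A_j/|B_j'(y)|\lesssim(3Y_i)^{k_j/2}s_i$.
\item[\rm(2)] If $J\le j<i$ and $|t|=Y_i/2$, then $A_j/|B_j(t)|\lesssim2^{k_i-k_j}(3Y_i)^{k_j/2}s_{j,i}$.
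\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\le i$ and $Y_i/2\le|t|\le2Y_i$. For $y'\in\mathcal C_l$ with $l<i$,
\[
|1-t/y'|\ge\frac{|t|}{Y_l}\,(1+4l^{-2})^{-1}\,(1-4Y_{i-1}/Y_i).
\]
Over all such $y'$, the middle factors have product at least $e^{-16i}$, and the last factors have product at least $1/2$. The factors $|1-t/y'|$ with $l>i$ also have product at least $1/2$, since $\sum_{l>i}2m_lY_i/Y_l\le1/2$. Therefore
\begin{equation}\label{eqprod}
A_j\prod_{l\ge j,\ l\ne i}\ \prod_{y'\in\mathcal C_l}|1-t/y'|^{-1}\lesssim(Y_i/|t|)^{k_i-k_j}(3Y_i)^{k_j/2}s_{j,i}.
\end{equation}

Take $t=y\in\mathcal C_i$. The remaining factors of $|B_j'(y)|$ are $|y-b_j|/y\ge1/2$ and $m_i-1$ factors $|1-y/y'|\ge1/(2i^4)$. As $(2i^4)^{m_i}\lesssim1$ and $s_{j,i}\le s_i$, this gives (1) for such $y$. For $y=Y_i$, assertion (1) follows from $B_{i+1}'(Y_i)\ge1/2$ and the second formula for $s_i$.

If $|t|=Y_i/2$, the remaining factors of $|B_j(t)|$ are $|t-b_j|\ge1$ and $m_i$ factors, each at least $1/2$. This gives (2).
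\end{proof}

By Lemma~\ref{lemB}(1), \eqref{eqT} and \eqref{eqe}, for $y\in\mathcal N_i$ we have
\begin{equation}\label{eqfy}
|f_y|\lesssim s_i|z+1|^{-N}\ \text{ on }\V,\qquad T_yf_y=\sum_{j=J}^{i+1}c_{j,y}v_1^{k_j},\quad c_{j,y}\in\R,\quad|c_{j,y}|\lesssim s_i .
\end{equation}
In view of \eqref{eqs}, the series \eqref{eqf} converges in $A^2(\UU)$ and uniformly on $\V$. Moreover, $(z+1)^Nf$ is bounded on $\V$. Hence $T_yf$ is bounded on $\E$ for each $y>0$.

On $\{\re z>0,\ |w_1|<1\}$ we have $|e_{k_j,y}|\le|w_1|^{k_J}(3y)^{-k_j/2}$ for $y\ge3$. So the series converges there too, and
\begin{equation}\label{eqsmallw}
|f-f_*|\le C_J|w_1|^{k_J}\quad\text{on }\{\re z>0,\ |w_1|<1\},
\end{equation}
with $C_J$ independent of $\eps$.

\medskip
\noindent\textbf{Step 3. The dominant term and the decay at infinity.}
Put $M_i=A_ie_{k_i,b_i}/B_i'(b_i)$.

\begin{lemma}\label{lemdom}
On $\V\cap\{|z|\ge0.9Y_i\}$ we have $|f-M_i|\lesssim s_i$. Consequently, for every $y>0$, the function $T_yf$ on $\E$ is flat at $p$.
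\end{lemma}

\begin{proof}
By \eqref{eqfy} and \eqref{eqs}, the terms with nodes in $\bigcup_{l\ge i}\mathcal N_l$ contribute $\lesssim s_i$. The other terms are $M_i$ and, for each $j<i$, the sum
\[
A_j\sum_{B_j(y)=0,\ y<Y_i/2}\frac{e_{k_j,y}}{B_j'(y)}
=\frac{A_jw_1^{k_j}}{2\pi\ii}\oint_{|t|=Y_i/2}\frac{dt}{B_j(t)\,(z+t)^{k_j+N}} .
\]
The equality is the residue theorem, since $-z$ lies outside the contour. On the contour,
\[
\frac{|w_1|}{|z+t|}\le\frac{\sqrt{4|z|/3}}{|z|-Y_i/2}\le\frac{\sqrt{1.2}}{0.4}\,Y_i^{-1/2}\le5\,(3Y_i)^{-1/2}.
\]
By Lemma~\ref{lemB}(2) and \eqref{eqsji}, the sum is $\lesssim5^{k_i}s_{j,i}\le s_i$. There are fewer than $i$ values of $j$, so the first assertion follows.

For $|z|\ge Y_i$ we have $|M_i|\le2A_i(4/(3Y_i))^{k_i/2}=2^{k_i+1}s_i$. Thus, for $i>J$,
\[
|f|\le\exp\big(-i^4/2+O(i^3)\big)\quad\text{on }\V\cap\{Y_i\le|z|\le Y_{i+1}\},
\]
whereas $\log|z|\le(i+1)^2$ there. So $f=O(|z|^{-M})$ on $\V$ for every $M$. Near $p$, the quantity $|z|$ is comparable to $|1-u|^{-1}$, which gives the flatness.
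\end{proof}

\subsection{The moment data of one atom}\label{sec32}

Let
\[
E_i=\{v:\|v\|<1,\ |v_1|>1-2i^{-10}\},\qquad Q_i=\{|u|<10\,i^{-5}\}\times E_i .
\]
Fix $y\in\mathcal N_i$. We have $Q_i\subseteq\E$, and $|z-y|\le25\,i^{-5}Y_i$ on $\Psi_y(Q_i)$. The nodes of $\mathcal N_i$ are $i^{-4}Y_i$ apart. Hence the sets $\Psi_y(Q_i)$, over all $i\ge J$ and $y\in\mathcal N_i$, are pairwise disjoint, and Lemma~\ref{lemdom} applies on each of them.

Put $\Phi_y=T_yf$. By \eqref{eqT},
\[
T_yM_i=\alpha\,v_1^{k_i}(1+\theta u)^{-k_i-N},\qquad 0<\theta<1,\qquad 3^{k_i/2}s_i\lesssim\alpha\lesssim3^{k_i/2}s_i .
\]
Here we used $A_iY_i^{-k_i/2}=3^{k_i/2}s_i$ and $((y+b_i)/Y_i)^{k_i}=e^{O(i)}$. On $Q_i$, both $|v_1|^{k_i}$ and $(1+\theta u)^{-k_i-N}$ equal $1+O(i^{-2})$, while $|\Phi_y-T_yM_i|\lesssim s_i$. We conclude that
\begin{equation}\label{eqPhi}
3^{k_i/2}s_i\lesssim|\Phi_y|\lesssim3^{k_i/2}s_i,\qquad\frac{\Phi_y(u,v)}{\Phi_y(0,v)}=1+O(i^{-2})\qquad\text{on }Q_i .
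\end{equation}

Let $\Sigma_i$ be the circle of radius $1-i^{-10}$ in the $v_1$-axis, and let $r_i=i^{-10}/4$. Then $\Sigma_i(4r_i)\subseteq E_i$.

\begin{lemma}\label{lemtau}
For $y\in\mathcal N_i$ there is a real function $\tau_y\in C_c^\infty(\Sigma_i(r_i))$ with $\|\tau_y\|_{C^\ell}\lesssim3^{-k_i/2}$ for all $\ell$, such that
\[
\langle h,f_y\rangle=\int_{E_i}(T_yh)(0,v)\,\Ol{\Phi_y(0,v)}\,\tau_y(v)\qquad\text{for all }h\in A^2(\UU).
\]
\end{lemma}

\begin{proof}
By \eqref{eqfy} and the Cauchy formula, $\langle h,f_y\rangle$ is the mean over $\Sigma_i$ of
\[
(T_yh)(0,v)\sum_jc_{j,y}\gamma_{k_j}v_1^{-k_j}.
\]
Thus $\langle h,f_y\rangle=\int(T_yh/\Phi_y)(0,v)\,d\mu$ for a measure $\mu$ on $\Sigma_i$. By \eqref{eqfy} and \eqref{eqPhi}, $\|\mu\|\lesssim3^{k_i/2}s_i^2$.

Taking $h=f$ gives $\mu(\Sigma_i)=\langle f,f_y\rangle$. This number is real, because the $c_{j,y}$ and the Taylor coefficients of $\Phi_y$ at $0$ are real. Lemma~\ref{lemreal}, with $r=r_i$, replaces $\mu$ by a real density $\nu$ with $\|\nu\|_{C^\ell}\lesssim3^{k_i/2}s_i^2$. Put $\tau_y=\nu/|\Phi_y(0,\cdot)|^2$. Its bounds follow from \eqref{eqPhi} and the Cauchy estimates on balls of radius $r_i$.
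\end{proof}

\subsection{Realization of the atoms by deformations of the sphere}\label{sec33}

\noindent\textbf{Step 1. One atom.}
For $y\in\mathcal N_i$ and $v\in E_i$, put $R=\sqrt{\varrho(v)}\le2i^{-5}$ and
\[
g_v(x)=\frac{\Phi_y(Rx,v)}{\Phi_y(0,v)},\qquad\lambda_v=\lambda^{g_v}-\big(\tau_y(v)R^{-2},0,0,\dots\big).
\]
On the support of $\tau_y$ we have $R^2\ge i^{-10}/2$. By \eqref{eqPhi} and Lemma~\ref{lemtau}, Proposition~\ref{propplanar} applies to $(g_v,\lambda_v)$ when $J$ is large. Let $\phi_v$ be the resulting map.

The hypothesis of part (a) holds because $g_v(0)=1$ and $\tau_y$ is real. After rescaling, part (a) reads
\begin{equation}\label{eqfiber}
\int_{R\phi_v(\D)}H\,\Ol{\Phi_y(\cdot,v)}-\int_{\D_R}H\,\Ol{\Phi_y(\cdot,v)}=-\tau_y(v)\,H(0)\,\Ol{\Phi_y(0,v)}
\end{equation}
for $H$ holomorphic on $\D_{4R}$.

By part (b), $\phi_v=\id$ wherever $\tau_y(v)=0$. On $\Sigma_i(r_i)$, the derivatives of $v\mapsto g_v\in\mathcal G$ are $\lesssim1$ by the Cauchy estimates. Write $\phi_v-\id$ as the integral of the $\lambda$-derivative of $\phi_{g_v,\lambda}$ along the segment from $\lambda^{g_v}$ to $\lambda_v$. The chain rule shows that $\phi_v-\id$ and all its $v$-derivatives have norm $\lesssim3^{-k_i/2}$.

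Fix $\eta\in C_c^\infty(\D_{3/2})$ with $\eta=1$ on $\Ol\D$, and define on $Q_i$
\[
\Theta_y(u,v)=\Big(u+\eta(u/R)\big(R\phi_v(u/R)-u\big),\ v\Big).
\]
Then $\Theta_y-\id$ has compact support in $Q_i$, and $\|\Theta_y-\id\|_{C^\ell}\lesssim3^{-k_i/2}$. So $\Theta_y$ is a diffeomorphism of $Q_i$. It carries the fiber $\D_R$ of $\B$ onto $R\phi_v(\D)$. Integrating \eqref{eqfiber} in $v$ and using Lemma~\ref{lemtau}, we get
\begin{equation}\label{eqcancel}
\int_{\Theta_y(\B\cap Q_i)}T_yh\,\Ol{T_yf}-\int_{\B\cap Q_i}T_yh\,\Ol{T_yf}=-\langle h,f_y\rangle
\end{equation}
for every $h\in A^2(\UU)$ that is holomorphic on $\V$.

\medskip
\noindent\textbf{Step 2. All atoms together.}
Let $\alpha_y=\Psi_y^{-1}\circ\Psi_1$. Explicitly,
\[
\alpha_y(u,v)=\Big(\frac{u-a}{1-au},\ \frac{\sqrt{1-a^2}\,v}{1-au}\Big),\qquad a=\frac{y-1}{y+1}.
\]
For $y\ge1$, the derivatives of order $\ell$ of $\alpha_y$ and $\alpha_y^{-1}$ are $O(y^{\ell+1})$ on $\E$.

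Define $\Theta=\alpha_y^{-1}\circ\Theta_y\circ\alpha_y$ on each of the disjoint sets $\alpha_y^{-1}(Q_i)\subseteq\E$, and $\Theta=\id$ on the rest of $\C^n$. Then $\Theta-\id$ is a sum of smooth compactly supported maps, and for every $\ell$ the sum of their $C^\ell$ norms is at most
\begin{equation}\label{eqTheta}
\sum_{i\ge J}\exp(C_\ell\,i^2\log i)\,3^{-i^3/2}.
\end{equation}
This series converges, and its sum tends to $0$ as $J\to\infty$. Thus $\Theta$ is of class $C^\infty$ and agrees with the identity to infinite order at $p$. For large $J$ it is a diffeomorphism, and $\Theta(\B)\subseteq\E$ is strongly convex.

Put $\mathcal D=\Psi_1(\Theta(\B))$. This domain coincides with $\UU$ in $\{|z|<2\}$. Suppose that $T_1h$ is a polynomial. Since $T_1f$ is bounded on $\E$, we may sum \eqref{eqcancel} over all nodes. With \eqref{eqf} this gives
\begin{equation}\label{eqD}
\int_{\mathcal D}h\bar f=\langle h,f\rangle-\sum_y\langle h,f_y\rangle=\langle h,f_*\rangle .
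\end{equation}

\subsection{Conclusion of the construction and proof of Theorem \ref{thm1}}

Write $k=k_J$. By \eqref{eqT}, $T_\eps f_*=c_\eps v_1^k$, where $c_\eps\ge c\,\eps^{-(k+N)/2}$ and $c>0$ is independent of $\eps$. Set
\[
\Omega_\eps=\Psi_\eps^{-1}(\mathcal D),\qquad F_\eps=c_\eps^{-1}T_\eps f .
\]

\begin{theorem}\label{thm3}
Fix $J$ sufficiently large. For every $\eps\in(0,1]$, the domain $\Omega_\eps$ is bounded and strictly pseudoconvex with $C^\infty$ boundary. It contains $0$, and $p\in\partial\Omega_\eps$. Moreover:
\begin{enumerate}
\item[\rm(1)] $F_\eps$ is bounded and holomorphic on $\Omega_\eps$, and flat at $p$.
\item[\rm(2)] $\displaystyle\int_{\Omega_\eps}H\,\Ol{F_\eps}=\frac{\gamma_k}{k!}\,\partial_{v_1}^kH(0)$ for all $H\in A^2(\Omega_\eps)$.
\item[\rm(3)] As $\eps\to0$, the set where $\Omega_\eps$ differs from $\B$ shrinks to $p$. On any given compact subset of $\D\times\C^d$, the function $F_\eps/v_1^k$ is holomorphic for small $\eps$ and tends uniformly to $1$.
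\end{enumerate}
\end{theorem}

\begin{proof}
The domain $\Omega_\eps$ is the image of $\Theta(\B)$ under $\alpha_\eps$. This map fixes $p$ and is biholomorphic near $\Ol\E$. Also $(\eps,0)\in\mathcal D$. This gives the assertions on $\Omega_\eps$. Part (1) was proved in \S\ref{sec31}.

By \eqref{eqD}, part (2) holds for $H=T_\eps h$ whenever $T_1h$ is a polynomial. Polynomials are dense in the Bergman space of the bounded convex domain $\Theta(\B)$, so it holds for all $H$.

The set $\Psi_\eps^{-1}(\V\cap\{|z|\ge2\})$ shrinks to $p$ as $\eps\to0$. Finally, on a compact subset of $\D\times\C^d$, estimate \eqref{eqsmallw} applies for small $\eps$ and gives $|F_\eps-v_1^k|\le C\eps^{k+N}|v_1|^k$. This proves (3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Take $\eps=1$, so that $\Omega=\Omega_1=\Theta(\B)$. Choose $J$ so large that \eqref{eqTheta} is less than $\delta$. By Theorem~\ref{thm3}(2),
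\[
F_1=\frac{\gamma_k}{k!}\,\partial_{\Ol W_2}^{\,k}K_\Omega(\cdot,W)\big|_{W=0}.
\]
The choice $H=v_1^k$ shows that $F_1\not\equiv0$, and $F_1$ is flat at $p$ by Theorem~\ref{thm3}(1). If $\chi\in C_c^\infty(\Omega)$ is a radial bump function at $0$, integration by parts shows that $F_1$ is a constant multiple of $P_\Omega(\partial_{\bar v_1}^k\chi)$. Hence unique continuation fails at $p$. \qed

\section{Attaching the tail and proof of Theorem \ref{thm2}}\label{sec4}

Fix $J$ as in Theorem~\ref{thm3}, with $k=k_J\ge200$. Let $\beta$, $D$, $\omega$, $q_0$ and $\mathcal H$ be given by Proposition~\ref{proptail}. For small $\eps$, the function $F=F_\eps$ is close to $v_1^k$ away from $p$. We keep $\Omega_\eps$ near $p$ and attach a small deformation of the tail of $\mathcal H$, chosen so that $F$ becomes a multiple of a kernel function. In this section $o(1)$ refers to $\eps\to0$, all other data being fixed.

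\medskip
\noindent\textbf{Step 1. The moments of the fibers.}
Write
\[
F=v_1^k\,\Gamma,\qquad\Gamma=\sum_{j\ge0}\Gamma_j(v)u^j,\qquad F_0=v_1^k\,\Gamma_0 .
\]
By Theorem~\ref{thm3}(3) and the Cauchy estimates, for each $\ell$ we have, uniformly in $j\ge1$,
\begin{equation}\label{eqGamma}
\|\Gamma_0-1\|_{C^\ell(\Ol D)}=o(1),\qquad\|\Gamma_j\|_{C^\ell(\Ol D)}=o(1)\,(3/2)^j .
\end{equation}

Let $\Delta\subseteq D$ be the closed polydisc of radius $\beta+3$. Put $R_0=\min_\Delta\sqrt\omega$ and $\sigma=R_0^2/4$. Since $R_0^2\le1/50$, we have $\sigma\le1/200$ and $5\sigma\le R_0$. Choose a smooth function $\chi:\C^d\to[0,1]$ equal to $0$ where $\varrho\ge\sigma$ and to $1$ where $\varrho\le\sigma/2$. Let $\Sigma'$ and $\Sigma''$ be the tori with all radii equal to $3$ and to $\beta+1$, respectively.

The moments of the fibers of $\B$ with respect to $\Ol\Gamma$ are
\[
\mathfrak m_j(v)=\int_{|u|^2<\varrho_+(v)}u^j\,\Ol{\Gamma(u,v)}=\frac{\pi\varrho_+^{j+1}}{j+1}\,\Ol{\Gamma_j}.
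\]
They need not be smooth across $\|v\|=1$, so we move the part near that sphere elsewhere. For $j\ge1$, sweep the measure $\bar v_1^k\chi\,\mathfrak m_j\,dV$ onto $\Sigma'$. Apply Lemma~\ref{lemreal} with $r=1/2$, and divide the resulting density by $\bar v_1^k$. We obtain $a_j\in C_c^\infty(\Sigma'(1/2))$ with
\begin{equation}\label{eqaj}
\|a_j\|_{C^\ell}=o(1)\,(3\sigma/2)^j,\qquad\int_Dh\,\bar v_1^k\,(a_j-\chi\,\mathfrak m_j)=0
\end{equation}
for all $h$ holomorphic on $D$.

Put $a=\sum_{j\ge1}a_j\Gamma_j$, and let
\[
d\mu=\bar v_1^k\Big[\pi\varrho_+(1-\Ol{\Gamma_0})+\pi\omega(1-\chi)\Big(\Ol{\Gamma_0}-\frac1{\Gamma_0}\Big)-\frac a{\Gamma_0}\Big]dV,\qquad c'=\frac1{F_0(q_0)}\int F_0\,d\mu .
\]
The measure $\mu$ is supported in the polydisc of radius $4$. Both $\|\mu\|$ and $c'$ are $o(1)$. Sweep $c'\delta_{q_0}-\mu$ onto $\Sigma''$, and multiply the result by $F_0$. By the choice of $c'$, this measure has total mass zero. Lemma~\ref{lemreal} gives a real $\nu\in C_c^\infty(\Sigma''(1/2))$, with $\|\nu\|_{C^\ell}=o(1)$, such that
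\begin{equation}\label{eqnu}
\int\frac h{F_0}\,\nu=c'h(q_0)-\int h\,d\mu
\end{equation}
for all $h$ holomorphic on $D$.

The moments that we prescribe for the new fibers are
\begin{align*}
c_0&=\pi\omega\Big[(1-\chi)\Ol{\Gamma_0}+\frac\chi{\Gamma_0}\Big]+\frac{|v_1|^{-2k}\nu-a}{\Gamma_0},\\
c_j&=(1-\chi)\,\mathfrak m_j+a_j\qquad(j\ge1).
\end{align*}
They are smooth on $D$. The terms involving $a$ cancel in $\sum_jc_j\Gamma_j$, and the remaining terms are real. Hence
\begin{equation}\label{eqreal}
\sum_{j\ge0}c_j\Gamma_j\ \text{ is real-valued.}
\end{equation}

\medskip
\noindent\textbf{Step 2. The domain.}
Let $X=\{v\in D:\varrho(v)<1/50\}$. For $v\in X$, put $R=\sqrt{\omega(v)}<1/7$ and
\[
g_v(x)=\Gamma(Rx,v),\qquad\lambda_v=\big(c_j(v)R^{-j-2}\big)_{j\ge0}.
\]
We use \eqref{eqGamma}, \eqref{eqaj} and the inequalities $\varrho_+\le R^2$ and $5\sigma\le R_0$. They show that the $j$th entry of $\lambda_v-\lambda^\circ$ is $o(1)\,(0.3)^j$. Thus $(g_v,\lambda_v)\to(1,\lambda^\circ)$ uniformly on $X$. Differentiation in $v$ costs only powers of $j$ on compact subsets of $\Ol X\cap D$, so there the convergence holds with all derivatives.

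For small $\eps$, Proposition~\ref{propplanar} gives maps $\phi_v$ and planar domains $D_v=R\phi_v(\D)$. By \eqref{eqreal} and part (a),
\begin{equation}\label{eqDv}
\int_{D_v}H\,\Ol{\Gamma(\cdot,v)}=\sum_jc_j(v)H_j\qquad\text{for }H=\sum H_ju^j\in A^2(D_v).
\end{equation}

Take $\eps$ so small that $\Omega_\eps$ agrees with $\B$ on $\{\|v\|\ge1/2\}$ and on $\{|u|\le1/2\}$. Define
\[
\Omega=\big(\Omega_\eps\cap\{\varrho(v)>1/100\}\big)\cup\{(u,v):v\in X,\ u\in D_v\}.
\]
Where $1/100<\varrho<1/50$ we have $\lambda_v=\lambda^{g_v}$. By part (b), the two pieces agree there.

\smallskip
{\bf Claim.} For small $\eps$, the set $\Omega$ is a bounded strictly pseudoconvex domain with $C^\infty$ boundary, and it contains $\Omega_\eps$ and $\{0\}\times D$.
\smallskip

{\bf Proof of Claim.} Over $\{\varrho>1/100\}$, the boundary is that of $\Omega_\eps$. Over a compact subset of $\Ol X\cap D$, it is parametrized by $(R\phi_v(\zeta),v)$ with $|\zeta|=1$. This parametrization converges smoothly to that of $\partial\mathcal H$, so the boundary is strictly pseudoconvex there for small $\eps$.

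Over $D\setminus\Delta$ we have $c_0=\pi\omega/\Gamma_0$ and $c_j=0$ for $j\ge1$. By part (c), this portion of $\Omega$ is the preimage of the corresponding portion of $\mathcal H$ under
\[
(u,v)\longmapsto\Big(\int_0^u\Gamma(t,v)\,dt,\ v\Big).
\]
This map is biholomorphic and close to the identity near $\Ol{\D_{2/3}}\times\Ol D$. So the boundary is smooth and strictly pseudoconvex here as well, including at the points over $\partial D$.

It remains to check that $D_v$ contains the fiber of $\B$. If $\varrho\le\sigma$, then $\varrho_+\le\omega/4$, and it suffices that $\D_{R/2}\subseteq D_v$. If $\varrho>\sigma$, put $\theta=\sqrt{\varrho/\omega}\le1$. The zeroth entries of $\lambda_v$ and $\lambda^{g_v}$ then agree. For $j\ge1$, the $j$th entry of $\lambda_v$ is $\theta^{2j+2}$ times that of $\lambda^{g_v}$. Hence
\[
\|\lambda_v-\lambda^{g_v}\|\le2\pi\|g_v-1\|\,(1-\theta).
\]
By part (b) and the bound on the first derivative, $|\phi_v-\id|\le(1-\theta)/2$ for small $\eps$. Rouch\'e's theorem gives $\D_\theta\subseteq\phi_v(\D)$, as required.

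Finally, $\Omega_\eps$ and every $D_v$ are connected and meet $\{0\}\times D\subseteq\Omega$. So $\Omega$ is connected. \qed

\medskip
\noindent\textbf{Step 3. The reproducing property.}
The function $F$ is bounded and holomorphic on $\Omega$. Let $H\in A^2(\Omega)$. Its Taylor coefficients $H_j(v)$ in the variable $u$ are holomorphic on $D$. Since $\D_{R/2}\subseteq D_v$, the mean value inequality gives $H_0\in L^2(D,\omega)$.

By the Claim, Theorem~\ref{thm3}(2) applies to $H$. Its right side equals $\pi\int_DH_0\bar v_1^k\varrho_+$. The domains $\Omega$ and $\Omega_\eps$ differ only over $X$, and $c_j=\mathfrak m_j$ on $D\setminus X$. By \eqref{eqDv} and Fubini's theorem,
\[
\int_\Omega H\,\Ol F=\pi\int_DH_0\,\bar v_1^k\varrho_++\sum_{j\ge0}\int_DH_j\,\bar v_1^k\,(c_j-\mathfrak m_j).
\]
Termwise integration is justified as follows. For the terms containing $\mathfrak m_j$, use the Cauchy--Schwarz inequality on the part of $\B$ over $X$. For those containing $a_j$, use \eqref{eqaj} and the Cauchy estimates on $|u|=R_0/3$.

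For $j\ge1$ we have $c_j-\mathfrak m_j=a_j-\chi\,\mathfrak m_j$, so these terms vanish by \eqref{eqaj}. The definitions of $c_0$ and $\mu$ now give
\[
\int_\Omega H\,\Ol F=\pi\int_D\frac{H_0}{\Gamma_0}\,\bar v_1^k\,\omega+\int H_0\,d\mu+\int\frac{H_0}{F_0}\,\nu .
\]
Apply Proposition~\ref{proptail}(3) to the first integral and \eqref{eqnu} to the last. With $q=(0,q_0)\in\Omega$, we obtain
\[
\int_\Omega H\,\Ol F=\Big(\frac{\pi C_0}{\Gamma_0(q_0)}+c'\Big)H(q)\qquad\text{for all }H\in A^2(\Omega).
\]
The constant tends to $\pi C_0$ as $\eps\to0$, so it is nonzero for small $\eps$. Hence $K_\Omega(\cdot,q)$ is a constant multiple of $F$. Near $p$ the domain $\Omega$ coincides with $\Omega_\eps$, and $F$ is flat at $p$ by Theorem~\ref{thm3}(1). This proves Theorem~\ref{thm2}. \qed

\end{document}
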